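# The Korteweg–de Vries equation on an interval: sharp well-posedness in $H^{-1}$ and the exact class of smoothing boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the KdV equation on a bounded interval with three general, possibly coupled, nonhomogeneous boundary conditions. An explicit inequality between two determinants is necessary and sufficient for analytic well-posedness with the sharp Kato smoothing property. Under this inequality the problem is locally well-posed for every $s\ge-1$, including the endpoint, and exhibits norm inflation for every $s<-1$. This proves a conjecture of Capistrano-Filho, Sun and Zhang.

## 1. Introduction and results

Let $I=(0,L)$. We consider

$$u_t+u_x+u_{xxx}+uu_x=0\ \text{ in } I\times(0,T),\qquad u(\cdot,0)=\phi,\qquad B_iu=h_i\quad(i=1,2,3),\tag{1}$$

where the forms

$$B_iu=\sum_{j=0}^2\big(a_{ij}\partial_x^ju(0,t)+b_{ij}\partial_x^ju(L,t)\big)$$

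have real coefficients and are linearly independent.

### Previous results

Capistrano-Filho, Sun and Zhang [5] asked for which coefficients (1) is well-posed in $H^s$. They proved local well-posedness, with sharp Kato smoothing and an analytic solution map, for $s\ge0$, $s\notin\frac12+\mathbb Z$, and four families of conditions. In these families the highest-order term of $B_1$ is $u(0)$ or $u_{xx}(0)$, that of $B_2$ is $u(L)$ or $u_{xx}(L)$, and that of $B_3$ is $u_x(L)$.

The lowest regularity previously known is $s>-1$. It was reached in two cases:

- for $(u(0),u(L),u_x(L))$, by Bona, Sun and Zhang [3], after Holmer's result [10] for $s>-3/4$;
- for $(u(0),u_x(L),u_{xx}(L))$, by Jia, Rivas and Zhang [11].

The paper [5] remarks without proof that its results also extend to $s>-1$. Both [5] and the survey [6] ask whether well-posedness holds for some $s\le-1$, and conjecture ill-posedness for $s<-1$. Linear problems with arbitrary two-point conditions were studied by Smith [21].

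On the circle and the line, KdV is well-posed in $H^{-1}$ [13, 15], but the solution map is not uniformly continuous on bounded sets there [8]. On the half-line, $s=-3/4$ was reached recently [7].

### Setting

After row operations we may assume that the conditions are in Birkhoff's normal form [19]:

$$B_iu=\alpha_i\partial_x^{k_i}u(0,t)+\beta_i\partial_x^{k_i}u(L,t)+\text{terms of order}<k_i,$$

where the pairs $(\alpha_i,\beta_i)$ belonging to any one order are linearly independent. Put $\omega=e^{2\pi\mathrm i/3}$ and $W=\operatorname{diag}(\omega^{k_1},\omega^{k_2},\omega^{k_3})$. Regarding $\alpha,\beta\in\mathbb R^3$ as columns, define

$$P=\det(\alpha,W\beta,W^2\beta),\qquad Q=\det(\alpha,W\alpha,W^2\beta).$$

We call the conditions **admissible** if $|Q|<|P|$. Expanding the determinants gives the following description.

- If $k_1=k_2\ne k_3$, admissibility means $|\alpha_3|<|\beta_3|$.
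- If the orders are distinct, it means
$$|\beta_1\alpha_2\alpha_3+\alpha_1\beta_2\alpha_3+\alpha_1\alpha_2\beta_3|<|\alpha_1\beta_2\beta_3+\beta_1\alpha_2\beta_3+\beta_1\beta_2\alpha_3|.$$

All four families of [5] have $Q=0\neq P$.

Functions are complex-valued unless stated otherwise. For an interval $J$, let $H^\sigma(J)$ be the space of restrictions of $H^\sigma(\mathbb R)$, and let $\widetilde H^\sigma(J)$ be the closure of $C_c^\infty(J)$ in $H^\sigma(\mathbb R)$. The two spaces agree for $|\sigma|<\frac12$. Moreover $\widetilde H^\sigma=H_0^\sigma$ for $\sigma\ge0$ not a half-integer. The space $\widetilde H^{-1}(I)$ is the dual of $H^1(I)$. Restriction maps it onto $H^{-1}(I)$, with kernel spanned by $\delta_0,\delta_L$.

The data $d=(\phi,h)$ lie in

$$D^s=\widetilde H^s(I)\times\prod_{i=1}^3\widetilde H^{(s+1-k_i)/3}(\mathbb R_+).$$

For the exponents treated in [5], this is the class of data used there. *Test data*, meaning elements of $C_c^\infty(I)\times C_c^\infty(\mathbb R_+)^3$, are dense in every $D^s$.

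Let $Y_T^s$ be the Banach space of $u\in C([0,T];H^s(I))\cap L^2(0,T;H^{s+1}(I))$ with the sharp Kato smoothing property

$$\partial_x^ju\in C\big([0,L];H^{(s+1-j)/3}(0,T)\big),\qquad j=0,1,2.$$

A *solution* is a $u\in Y_T^{-1}$ that satisfies the equation in distributions, with $uu_x=\frac12(u^2)_x$, and has $u(0)=\phi|_I$ and $B_iu=h_i|_{(0,T)}$.

### New results

**Theorem 1 (well-posedness).** Let the conditions be admissible. For $r>0$ put $\mathcal U_r=\{d:\|d\|_{D^{-1}}<r\}$. There are $T=T(r)>0$ and a Lipschitz map $\Phi:\mathcal U_r\to Y_T^{-1}$ with the following properties.

(a) $\Phi(d)$ solves (1). It is real for real data and smooth for test data.

(b) For every $s\ge-1$, the map $\Phi:\mathcal U_r\cap D^s\to Y_T^s$ is analytic, and $\|\Phi(d)\|_{Y^s_T}\le C_{r,s}(1+\|d\|_{D^s})$.

(c) Solutions are unique in $Y_T^0$. In particular, $\Phi$ is the unique continuous extension of the classical solution map.

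(d) If all $k_i\le1$, then $\Phi(\phi,h)$ depends only on $\phi|_I$ and $h$. Hence (1) is analytically well-posed for $\phi\in H^{-1}(I)$.

For $s<0$, uniqueness thus means uniqueness among limits of smooth solutions. We do not claim unconditional uniqueness. When some $k_i=2$, the space $\widetilde H^{-1}(I)$ cannot be replaced by $H^{-1}(I)$; see Remark 10.

**Theorem 2 (ill-posedness below $-1$).** Let the conditions be admissible, let $(\phi,h)$ be a real test datum, and let $\chi\in C_c^\infty(I)$ be real. There are real $\phi_n\in C_c^\infty(I)$, smooth solutions $u_n$ with data $(\phi_n,h)$ on a common time interval, and positive times $t_n\to0$ such that

$$\phi_n\to\phi\ \text{ in }H^s(\mathbb R)\text{ for all }s<-1,\qquad u_n(t_n)\to\phi+\chi^2\ \text{ in }H^{-1}(I).$$

So for $s<-1$ the solution map into $C([0,T];H^s(I))$ is discontinuous at every real test datum, however small $T$ is. Taking $\chi$ large gives norm inflation: an arbitrarily small $H^s$ perturbation produces an arbitrarily large $H^s$ norm in an arbitrarily short time.

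**Theorem 3 (admissibility is necessary).** Suppose $|P|\le|Q|$. Then there are no $T,C>0$ such that every real test datum $d=(0,h)$ of sufficiently small $D^0$ norm has a solution with $\|u\|_{Y^0_T}\le C\|d\|_{D^0}$.

By Theorems 1 and 3, an analytic solution map from a neighbourhood of $0$ in $D^0$ to some $Y_T^0$, sending $0$ to $0$, exists if and only if $|Q|<|P|$. Theorem 3 does not exclude well-posedness without smoothing, which occurs for periodic conditions, where $|P|=|Q|$.

Theorem 1 cannot be made global in general. The solution $u=\frac{x}{t-1}-1$ blows up at $t=1$ and satisfies

$$u_{xx}(0)=u_{xx}(L)=u_x(L)+L^{-1}\big(u(0)-u(L)\big)=0.$$

These conditions belong to the fourth family of [5]. Corollary 11 gives a global result for dissipative conditions.

### Method

We use Gardner's form of the Miura transformation [17]. On the line, the Miura map was combined with Kato smoothing to construct weak $H^{-1}$ solutions [4, 12] and to prove ill-posedness [18]. The idea behind Theorem 2 comes from [18].

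On an interval the transformation makes the boundary conditions nonlinear, and turns second-order conditions into dynamic ones. Our main observation is that the transformed problem has the same determinants $P,Q$, and that all its nonlinear terms are subcritical in $L^2$.

## 2. The linear problem

Let $0<T\le1$. For $|\sigma|<\frac12$ we use on $H^\sigma(0,T)$ the equivalent norm

$$|g|_\sigma=\|\mathbf 1_{(0,T)}g\|_{\dot H^\sigma(\mathbb R)}.$$

Indicators of intervals are uniformly bounded multipliers on $\dot H^\sigma(\mathbb R)$, and $C_c^\infty(0,T)$ is dense in $H^\sigma(0,T)$. By Sobolev embedding,

$$\|g\|_{L^6}\lesssim|g|_{1/3},\qquad |g|_{-1/3}\lesssim\|g\|_{L^{6/5}}.\tag{2}$$

Let $X_T=Y_T^0\cap L^6_tL^\infty_x$, with norm

$$\|v\|_{X_T}=\sup_t\|v(t)\|_{L^2(I)}+\|v\|_{L_t^6L_x^\infty}+\sum_{j=0}^2\sup_x|\partial_x^jv(x,\cdot)|_{(1-j)/3}.$$

This norm controls $\|v\|_{L^2_tH^1_x}$. Restriction to a shorter time interval is uniformly bounded.

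For $\ell\in\{0,1,2\}^3$ put $B_i^\ell v=\alpha_i\partial_x^{\ell_i}v(0)+\beta_i\partial_x^{\ell_i}v(L)$.

**Proposition 4.** Suppose that $|Q|<|P|$, where $P,Q$ are formed with $W=\operatorname{diag}(\omega^{\ell_i})$. Let $v_0\in L^2(I)$, $F\in L^1_tL^2_x$ and $g_i\in H^{(1-\ell_i)/3}(0,T)$. Then

$$v_t+v_{xxx}=F,\qquad v(0)=v_0,\qquad B_i^\ell v=g_i$$

has a unique solution $v=\mathcal L(v_0,F,g)$ in $Y_T^0$. Uniformly in $T\le1$,

$$\|v\|_{X_T}\lesssim\|v_0\|_{L^2}+\|F\|_{L^1_tL^2_x}+\sum_i|g_i|_{(1-\ell_i)/3}.$$

*Proof.* **Step 1: reduction to boundary data.** The Airy group $S(t)=e^{-t\partial_x^3}$ on $\mathbb R$ is unitary on $L^2$ and satisfies [14]

$$\|S(t)\psi\|_{L^6_tL^\infty_x}\lesssim\|\psi\|_{L^2},\qquad\|\partial_x^jS(\cdot)\psi(x)\|_{\dot H^{(1-j)/3}(\mathbb R_t)}=c\|\psi\|_{L^2}\quad(j=0,1,2).\tag{3}$$

The traces are continuous in $x$ because translations are continuous on $L^2$.

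Extend $v_0$ and $F$ by zero. By Minkowski's inequality and the multiplier property of indicators, $S(t)v_0+\int_0^tS(t-t')F(t')\,dt'$ satisfies the required bound. Subtracting it and using density, we may assume $v_0=0$, $F=0$ and $g\in C_c^\infty(0,T)^3$.

**Step 2: the characteristic matrix.** For $\operatorname{Re}\lambda\ge0$, $\lambda\neq0$, let $z=\lambda^{1/3}$ with $|\arg z|\le\pi/6$. Put $\mu_\nu=-\omega^\nu z$ for $\nu=0,1,2$. The functions

$$y_0=e^{\mu_0x},\qquad y_1=e^{\mu_1(x-L)},\qquad y_2=e^{\mu_2(x-L)}$$

form a basis of solutions of $\lambda y+y'''=0$ and have modulus at most $1$ on $I$. Put $E_0=e^{-zL}$ and $E_\nu=e^{-\mu_\nu L}$ for $\nu=1,2$. Then $B_i^\ell\sum_\nu c_\nu y_\nu=(-z)^{\ell_i}(A(\lambda)c)_i$, where

$$A(\lambda)=\big(\alpha+E_0\beta,\ \ W(\beta+E_1\alpha),\ \ W^2(\beta+E_2\alpha)\big).$$

Since $E_1E_2=E_0$ and $\overline W=W^2$,

$$\det A(\lambda)=P+QE_1-\overline QE_2+O(|E_0|).\tag{4}$$

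As $|E_1|,|E_2|\le1$, we have $|E_1|+|E_2|\le1+|E_0|$. Also $|E_0|\le e^{-|z|L/2}$. Hence $|\det A|\ge|P|-|Q|-o(1)$ as $|\lambda|\to\infty$. So there is $R\ge1$ such that $A(\lambda)^{-1}$ is uniformly bounded for $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge R$.

**Step 3: existence.** We use a Laplace representation, as in [2, 5]. Let $\mathcal C$ be the imaginary axis, oriented upwards, with $[-\mathrm iR,\mathrm iR]$ replaced by the right half of the circle $|\lambda|=R$. With $\hat g(\lambda)=\int e^{-\lambda t}g\,dt$, set

$$c(\lambda)=A(\lambda)^{-1}\big((-z)^{-\ell_i}\hat g_i(\lambda)\big)_i,\qquad v=\frac1{2\pi\mathrm i}\int_{\mathcal C}e^{\lambda t}\sum_\nu c_\nu y_\nu\,d\lambda.$$

The function $\hat g$ is entire and decays rapidly in the closed right half-plane. Thus $v$ is smooth, solves the equation, and satisfies $B_i^\ell v=g_i$. Closing the contour to the right gives $v(0)=0$.

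The half-circle contributes a smooth function, each derivative of which is bounded on $I\times(0,1)$ by a constant times $\sum|g_i|_{(1-\ell_i)/3}$.

On the two rays put $\lambda=\pm\mathrm i\rho^3$. Their contribution is a sum of six terms

$$w(\xi,t)=\int_0^\infty e^{\pm\mathrm i\rho^3t}e^{-\zeta\rho\xi}a(\rho)\,d\rho,\qquad \xi=x\ \text{ or }\ \xi=L-x.$$

Here $\zeta$ is a constant with $|\zeta|=1$ and $\operatorname{Re}\zeta\ge0$, and $|a(\rho)|\lesssim\sum_i\rho^{2-\ell_i}|\hat g_i(\pm\mathrm i\rho^3)|$. The substitution $\tau=\rho^3$ and Plancherel's theorem give

$$\|a\|_{L^2}\lesssim\sum_i|g_i|_{(1-\ell_i)/3},\qquad\sup_{\xi\ge0}\|\partial_\xi^jw(\xi,\cdot)\|_{\dot H^{(1-j)/3}}\lesssim\|a\|_{L^2}.$$

For the other two norms we write $w$ as a superposition of dilated free waves, a device used in [9]. Let $w_0(\xi,t)=\int_0^\infty e^{\pm\mathrm i\rho^3t+\mathrm i\rho\xi}a\,d\rho$. By (3), its norm in $L^\infty_tL^2_\xi\cap L^6_tL^\infty_\xi$ is $O(\|a\|_{L^2})$.

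If $\operatorname{Re}\zeta=0$, then $w$ is $w_0$ or its reflection in $\xi$. If $\operatorname{Re}\zeta>0$, Fourier inversion for $e^{-\zeta|\cdot|}$ gives, for $\xi\ge0$,

$$w(\xi,t)=\int_{\mathbb R}m(\eta)\,w_0(\eta\xi,t)\,d\eta,\qquad m(\eta)=\frac{\zeta}{\pi(\zeta^2+\eta^2)}.$$

Since $\int|m|(1+|\eta|^{-1/2})\,d\eta<\infty$, Minkowski's inequality gives both bounds.

**Step 4: uniqueness.** Let $v\in Y_T^0$ have zero data. For real $\lambda\ge R$ put $V=\int_0^Te^{\lambda(T-t)}v\,dt$. Then $\lambda V+V'''=-v(T)$ and $B^\ell_iV=0$.

The whole-line solution $V_1=-(\lambda+\partial_x^3)^{-1}(\mathbf 1_Iv(T))$ is bounded in $H^3(\mathbb R)$ uniformly in $\lambda$. By Step 2, $V-V_1=\sum c_\nu y_\nu$ with bounded coefficients. Thus $\int_0^Te^{\lambda t}v(T-t)\,dt$ stays bounded in $L^2(I)$ as $\lambda\to\infty$. A continuous function with this property vanishes identically [20, Ch. 4, Lemma 1.1]. ∎

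**Lemma 5.** For admissible conditions, two solutions $u_1,u_2\in Y_T^0$ of (1) with the same data coincide.

*Proof.* Put $w=u_1-u_2$. With $\ell=k$, we have $w=\mathcal L(0,F,g)$, where

$$F=-w_x-u_1w_x-w\,\partial_xu_2,\qquad g_i=(B_i^k-B_i)w.$$

Here $F\in L^1_tL^2_x$, because $\|u\|_{L^4_tL^\infty_x}^2\lesssim\|u\|_{L^\infty_tL^2_x}\|u\|_{L^2_tH^1_x}$. On $(0,\tau)$, Hölder's inequality bounds its norm by $C\tau^{1/4}\|w\|_{X_\tau}$, with $C$ depending on the norms of $u_1,u_2$.

The term $g_i$ contains only traces of order less than $k_i$. So (2) gives $|g_i|_{(1-k_i)/3}\lesssim\tau^{1/3}\|w\|_{X_\tau}$. Hence $w=0$ on $[0,\tau]$ for small $\tau$. We repeat the argument with the same step length. ∎

Write $\mathcal Jg(t)=\int_0^tg$.

**Lemma 6.** Uniformly in $T\le1$,

$$|\mathcal Jg|_{1/3}\lesssim T^{1/6}\|g\|_{L^1},\qquad|\mathcal J(ab)|_{1/3}\lesssim T^{1/6}|a|_{1/3}|b|_{-1/3}.$$

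The second bound, stated for smooth $a,b$, defines $\mathcal J(ab)$ on $H^{1/3}\times H^{-1/3}$ by continuity.

*Proof.* The first bound follows from Minkowski's inequality and $\|\mathbf 1_{(t',T)}\|_{\dot H^{1/3}}=c(T-t')^{1/6}$.

By scaling, it suffices to prove the second for $T=1$. For $\eta\in C_c^\infty(0,1)$ put $\Psi(t)=\int_t^1\eta$, so that $\|\Psi\|_{H^{2/3}(0,1)}\lesssim|\eta|_{-1/3}$. Since $\frac23>\frac12$, functions in $H^{2/3}$ are multipliers of $H^{1/3}$. Therefore

$$\Big|\int\eta\,\mathcal J(ab)\Big|=\Big|\int b\,a\Psi\Big|\lesssim|b|_{-1/3}|a|_{1/3}|\eta|_{-1/3}.$$

Duality finishes the proof. ∎

## 3. A boundary value problem for the Gardner equation

In Sections 3–5 the conditions are admissible. We put $u=-6q$ and rescale the data accordingly, keeping their names. The equation becomes

$$q_t+q_x+q_{xxx}-6qq_x=0.\tag{5}$$

Fix $\kappa\ge1$ and set

$$M(v)=v_x+2\kappa v+v^2,\qquad f(v)=(6v^2+12\kappa v-1)v_x.$$

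For smooth $v$ and $q=M(v)$, Gardner's identity reads

$$q_t+q_x+q_{xxx}-6qq_x=(\partial_x+2\kappa+2v)\big(v_t+v_{xxx}-f(v)\big).\tag{6}$$

If $v_t+v_{xxx}=f(v)$, then $\partial_x^jq=M_j(v)$, where $M_0=M$ and

$$M_1(v)=v_{xx}+2(\kappa+v)v_x,\qquad M_2(v)=-v_t+f(v)+2(\kappa+v)v_{xx}+2v_x^2.$$

We interpret $vv_{xx}$ as $\partial_t\mathcal J(vv_{xx})$. By (2) and Lemma 6, the following are then bounded polynomial maps:

$$M_j:X_T\to C([0,L];H^{-j/3}(0,T)),\qquad M:X_T\to C([0,T];H^{-1}(I))\cap L^2_{t,x}.\tag{7}$$

From now until Section 6, let $\ell_i=1,2,0$ when $k_i=0,1,2$, respectively. This replaces $W$ by $\omega W$, which leaves $P$ and $Q$ unchanged. So Proposition 4 applies.

Substituting $M_j(v)$ for $\partial_x^jq$ turns $B_iq=h_i$ into

$$B_i^\ell v+N_i(v)=h_i\quad(k_i\le1),\qquad-\partial_tB_i^\ell v+N_i(v)=h_i\quad(k_i=2).\tag{8}$$

Here $N_i(v)$ is a linear combination of the values at $x=0,L$ of the following monomials:

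- for $k_i=0$: $v,\ v^2$;
- for $k_i=1$: $v,\ v^2,\ v_x,\ vv_x$;
- for $k_i=2$: $v,\ v^2,\ v_x,\ vv_x,\ v^2v_x,\ v_x^2,\ v_{xx},\ vv_{xx}$.

We integrate the dynamic conditions in time, which requires initial values at the endpoints. A *Gardner datum* is a triple

$$e=(v_0,p,h)\in L^2(I)\times\mathbb C^2\times\prod_i\widetilde H^{-k_i/3}(\mathbb R_+),\qquad p=(p_0,p_L).$$

The component $p$ is omitted if all $k_i\le1$. Define

$$\begin{aligned}g_i^0&=h_i,&G_i(v)&=-N_i(v)&&(k_i\le1),\\ g_i^0&=\alpha_ip_0+\beta_ip_L-\mathcal Jh_i,\quad&G_i(v)&=\mathcal JN_i(v)&&(k_i=2).\end{aligned}$$

For $h_i\in\widetilde H^{-2/3}(\mathbb R_+)$, the symbol $\mathcal Jh_i$ denotes the primitive supported in $[0,\infty)$. It lies in $H^{1/3}_{\rm loc}(\mathbb R)$. Thus $|g_i^0|_{(1-\ell_i)/3}\lesssim\|e\|$ in all cases. The problem to be solved is

$$v=\Gamma v:=\mathcal L(v_0,0,g^0)+\mathcal N(v),\qquad\mathcal N(v)=\mathcal L(0,f(v),G(v)).\tag{9}$$

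**Proposition 7.** Given $\kappa$ and $\varrho>0$, there is $T\in(0,1]$ such that (9) has a solution $v\in X_T$ whenever $\|e\|<\varrho$. The map $e\mapsto v$ is bounded, Lipschitz and analytic, and real data give real solutions. Moreover,

$$\|v(t)-\mathcal L(v_0,0,g^0)(t)\|_{L^2}\le C_{\kappa,\varrho}\,t^{1/6}\qquad(0<t\le T).\tag{10}$$

*Proof.* We claim that $\mathcal N$ is a sum of linear, bilinear and trilinear maps on $X_T$ of norm at most $C_\kappa T^{1/6}$. In the interior,

$$\|w_1w_2\,\partial_xw_3\|_{L^1_tL^2_x}\le T^{1/6}\|w_1\|_{L^6_tL^\infty_x}\|w_2\|_{L^6_tL^\infty_x}\|\partial_xw_3\|_{L^2_{t,x}}.$$

Replacing $w_1$, or both $w_1$ and $w_2$, by $1$ handles the other terms of $f$.

At the endpoints, the $X_T$ norm controls $v$ in $H^{1/3}\subset L^6$, $v_x$ in $L^2$, and $v_{xx}$ in $H^{-1/3}$. There are three cases.

- If $k_i=0$, the monomials are bounded in $L^3$, and $|g|_0\lesssim T^{1/6}\|g\|_{L^3}$.
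- If $k_i=1$, they are bounded in $L^{3/2}$, and $|g|_{-1/3}\lesssim T^{1/6}\|g\|_{L^{3/2}}$ by (2).
- If $k_i=2$, the first six are bounded in $L^1$, and the first bound of Lemma 6 applies. The second bound, with $a=1$ or $a=v$, handles $v_{xx}$ and $vv_{xx}$.

Proposition 4 now proves the claim.

Choose $b=b(\varrho)$, independent of $T$, such that $\mathcal L(v_0,0,g^0)$ and $S(t)\psi$ have $X_T$ norm at most $b/2$ whenever $\|e\|<\varrho$ and $\|\psi\|_{L^2(\mathbb R)}<\varrho$. Then choose $T$ so that $\|\mathcal N'(w)\|\le\frac12$ for $\|w\|_{X_T}\le b$.

The map $\Gamma$ is a contraction of this ball, and its fixed point is Lipschitz in $e$. The fixed point is the uniform limit of the polynomials $e\mapsto\Gamma^n0$, so it is analytic. It is real for real $e$ because $\mathcal L$ commutes with conjugation, by uniqueness.

Uniqueness also shows that $\mathcal N$ commutes with restriction to $(0,t)$. The claim, applied on $(0,t)$, gives (10). ∎

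Call $e$ *regular* if $v_0\in C^\infty(\bar I)$, the pair $(M(v_0),h)$ is a test datum, and $p=(v_0(0),v_0(L))$.

To estimate higher derivatives, give the monomial $\Pi(y)=\prod_{a=1}^n\partial_x^{j_a}y$ the *weight* $\mathrm w=\sum j_a+(n-1)/2$. Suppose $\mathrm w<N$. Apply the Gagliardo–Nirenberg inequalities with one factor in $L^2$ and the others in $L^\infty$. For $y$ in a bounded subset of $L^2(I)$, this gives

$$\|\Pi(y)\|_{L^2}\le C\|y\|_{H^N}^{\mathrm w/N}\le\varepsilon\|y\|_{H^N}+C_\varepsilon.\tag{11}$$

**Proposition 8.** If $e$ is regular in Proposition 7, then $v\in C^\infty(\bar I\times[0,T])$. The function $q=M(v)$ solves (5) with $q(0)=M(v_0)$ and $B_iq=h_i$. For every integer $m\ge1$,

$$\|q\|_{Y_T^{3m-1}}\le C_{\kappa,\varrho,m}\Big(1+\|v_0\|_{H^{3m}(I)}+\sum_i\|h_i\|_{H^{m-k_i/3}}\Big).\tag{12}$$

*Proof.* **Step 1: compatibility.** Let $\mathbf v=\sum_n v_nt^n/n!$ be the formal power series solution of $v_t+v_{xxx}=f(v)$ with constant term $v_0$. By (6), $M(\mathbf v)$ is the formal solution of (5) with constant term $M(v_0)$. So all its coefficients vanish near $x=0$ and $x=L$.

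Since $h$ vanishes near $t=0$, the series $\mathbf v$ satisfies (8) formally. By the choice of $p$, it also satisfies $B^\ell\mathbf v=g^0+G(\mathbf v)$ formally.

**Step 2: an invariant set.** Let

$$Z=\{w:\ \partial_t^nw\in X_T\text{ and }\partial_t^nw(0)=v_n\text{ for all }n\ge0\}.$$

Let $w\in Z$. The derivatives $\partial_t^n\partial_x^jw$ with $j\le2$ are continuous on the closed rectangle. So $F=f(w)$ and $g=g^0+G(w)$ are smooth in time. By Step 1, their Taylor series at $t=0$ are $f(\mathbf v)$ and $B^\ell\mathbf v$. That is,

$$\partial_t^nF(0)=v_{n+1}+v_n''',\qquad\partial_t^ng(0)=B^\ell v_n.$$

Put $z_n=\mathcal L(v_n,\partial_t^nF,\partial_t^ng)$. These identities show that $v_n+\mathcal Jz_{n+1}\in Y^0_T$ solves the problem defining $z_n$. By uniqueness, $\partial_tz_n=z_{n+1}$. Since $z_0=\Gamma w$, we get $\Gamma w\in Z$.

For $n\ge1$, Leibniz's rule gives

$$\partial_t^n\Gamma w=\mathcal L(v_n,0,g^n)+\mathcal N'(w)\partial_t^nw+R_n(w).\tag{13}$$

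Here $g_i^n=h_i^{(n)}$ if $k_i\le1$, and $g_i^n=B_i^\ell v_n-\mathcal Jh_i^{(n)}$ if $k_i=2$. The term $R_n(w)$ is a finite sum of the multilinear maps making up $\mathcal N$, evaluated at derivatives $\partial_t^{n_a}w$ with $n_a<n$ and $\sum n_a=n$.

**Step 3: smoothness.** We first show that $Z$ meets the ball $\|w\|_{X_T}\le b$. Extend $v_0$ to $\psi\in C_c^\infty(\mathbb R)$ with $\|\psi\|_{L^2}<\varrho$. By Borel's lemma there is a smooth $\tilde w$ with Taylor series $\mathbf v$. For $\theta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, put

$$w^{(0)}=S(t)\psi+\theta(t/\varepsilon)\big(\tilde w-S(t)\psi\big)\in Z.$$

The difference in parentheses vanishes on $\bar I$ at $t=0$. So the last term tends to zero in $H^1(0,T;C^2(\bar I))\subset X_T$ as $\varepsilon\to0$. Hence $w^{(0)}$ lies in the ball for small $\varepsilon$.

The iterates $w^{(j)}=\Gamma^jw^{(0)}$ lie in $Z$ and converge to $v$. Suppose their time derivatives of order less than $n$ converge in $X_T$. By (13), $\xi_j=\partial_t^nw^{(j)}$ satisfies $\xi_{j+1}=A_j\xi_j+\eta_j$, where $A_j$ and $\eta_j$ converge in norm and $\|A_j\|\le\frac12$. Hence $\xi_j$ converges.

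By induction, $v\in Z$. The equation $v_{xxx}=f(v)-v_t$ then gives smoothness in $x$. The assertions about $q$ other than (12) follow from (6) and (8).

**Step 4: the bound.** Let $\Lambda^{3m}$ be the quantity in parentheses in (12). Constants may now depend on $\kappa,\varrho,m$. For $0\le n\le m$, interpolation gives

$$\|v_0\|_{H^{3n}}+\sum_i\|h_i\|_{H^{n-k_i/3}}\lesssim\Lambda^{3n}.$$

The monomials of $f$ have weight at most $2$. By induction on $n$,

$$\partial_t^nv=(-\partial_x^3)^nv+\text{a combination of monomials of weight at most }3n-1.\tag{14}$$

Thus (11) gives $\|v_n\|_{L^2}\lesssim\Lambda^{3n}$.

Near the endpoints, $v_0'=-2\kappa v_0-v_0^2$. So when $k_i=2$, the number $B_i^\ell v_n$ is a fixed polynomial in $p$, and is $O(1)$. Now (13) with $w=v$ gives, by induction on $n$,

$$\|\partial_t^nv\|_{X_T}\lesssim\Lambda^{3n}\qquad(0\le n\le m).\tag{15}$$

Apply (11) to (14), to the $x$-derivative of (14), and to the derivatives of $M(v)$. For $j=0,1$ this yields

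$$\|q(t)\|_{H^{3m-1+j}}\lesssim1+\|v(t)\|_{H^{3m+j}}\lesssim1+\|\partial_x^j\partial_t^mv(t)\|_{L^2}.$$

By (15), the norm of $q$ in $C_tH_x^{3m-1}\cap L^2_tH_x^{3m}$ is $O(\Lambda^{3m})$.

Finally, the multilinear bounds behind (7), Leibniz's rule and (15) give

$$\sup_x\|\partial_t^n\partial_x^jq(x,\cdot)\|_{H^{-j/3}(0,T)}\lesssim\Lambda^{3n}\qquad(n\le m,\ j\le2).$$

So $\partial_x^jq$ is $O(\Lambda^{3m})$ in $C([0,L];H^{m-j/3}(0,T))$. ∎

## 4. Proof of Theorem 1

**Lemma 9.** Let $\kappa=1+16r^2$. There is a bounded, Lipschitz, analytic map $(\phi,h)\mapsto e=(v_0,p,h)$ on $\mathcal U_r$ such that $M(v_0)=\phi|_I$. It sends real data to real data and test data to regular data. For test data and integers $N\ge1$,

$$\|v_0\|_{H^N(I)}\le C_{r,N}(1+\|\phi\|_{H^{N-1}}).$$

*Proof.* Let $\psi_\kappa=e^{-2\kappa x}\mathbf 1_{x>0}$ and consider the equation

$$y=\psi_\kappa*(\phi-y^2)$$

for $y\in L^2(\mathbb R)$ supported in $[0,\infty)$. We have $\|\psi_\kappa*\phi\|_{L^2}\le\|\phi\|_{H^{-1}}<r$ and $\|\psi_\kappa\|_{L^2}\le1/(8r)$. By Young's inequality, the right side is a contraction of the ball of radius $2r$, with constant $\frac12$.

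The fixed point is Lipschitz and analytic in $\phi$, is real for real $\phi$, and satisfies $M(y)=\phi$. Put $v_0=y|_I$, $p_0=0$ and

$$p_L=\langle\phi,e^{-2\kappa(L-\cdot)}\rangle-\int_Ie^{-2\kappa(L-x)}y^2\,dx.$$

The pairing is continuous on $\widetilde H^{-1}(I)$. If $\phi\in C_c^\infty(I)$, then $y$ is smooth and $p=(y(0),y(L))$. The $H^N$ bound follows from $v_0'=\phi-2\kappa v_0-v_0^2$ and (11). ∎

**Parts (a) and (c).** Apply Lemma 9 with $2r$ in place of $r$, and then Proposition 7. For $d\in\mathcal U_{2r}$ define $\Phi(d)=M(v)$.

For test data, Proposition 8 shows that $\Phi(d)$ is a smooth solution and that $\partial_x^j\Phi(d)=M_j(v)$. By density and (7), these identities hold for all $d\in\mathcal U_{2r}$. Hence $\Phi:\mathcal U_{2r}\to Y_T^{-1}$ is Lipschitz and analytic.

Convergence in $Y_T^{-1}$ implies convergence of $q^2$ in $L^1_{t,x}$, and convergence of the initial and boundary traces. So every $\Phi(d)$ is a solution. This proves (a). Part (c) follows from Lemma 5 and the density of test data.

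**Part (b).** The case $s=-1$ is done. For $s>-1$ we use Tartar's nonlinear interpolation argument [22]. Choose $n=3m-1>s$ and put $\vartheta=(s+1)/(n+1)$. By (12) and Lemma 9, test data $d'\in\mathcal U_{2r}$ satisfy

$$\|\Phi(d')\|_{Y_T^n}\lesssim1+\|d'\|_{D^n}.$$

For $d\in\mathcal U_r\cap D^s$ consider

$$K(\varepsilon,d)=\inf_{d'\in D^n}\big(\|d-d'\|_{D^{-1}}+\varepsilon\|d'\|_{D^n}\big).$$

Since $K(\varepsilon,d)<r$, the infimum may be taken over test data in $\mathcal U_{2r}$. Splitting $\Phi(d)=(\Phi(d)-\Phi(d'))+\Phi(d')$ gives

$$K\big(\varepsilon,\Phi(d);Y_T^{-1},Y_T^n\big)\lesssim K(\varepsilon,d)+\varepsilon\qquad(0<\varepsilon\le1).$$

Both $H^\sigma(J)$ and $\widetilde H^\sigma(J)$, $\sigma\in\mathbb R$, are interpolation scales for the real method $(\cdot,\cdot)_{\vartheta,2}$ [16, Appendix B]. Hence $(D^{-1},D^n)_{\vartheta,2}=D^s$, and the norm of $\Phi(d)$ in $(Y_T^{-1},Y_T^n)_{\vartheta,2}$ is $O(1+\|d\|_{D^s})$.

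This interpolation space embeds in $Y_T^s$. Indeed, the norm bounds follow by interpolating the inclusions into $L^2_tH^\sigma_x$ and the uniformly bounded evaluation maps at each $t$ and each $x$. Continuity in $t$ and $x$ follows because $Y^n_T$ is dense in the interpolation space. This proves the bound in (b).

A locally bounded Banach-valued function of one complex variable is holomorphic if its compositions with a separating space of continuous functionals are holomorphic [1, Theorem 3.1]. Apply this on complex lines in $D^s$, using the functionals in $(Y_T^{-1})'$. Then $\Phi:\mathcal U_r\cap D^s\to Y_T^s$ is locally bounded and holomorphic on lines, hence analytic.

**Part (d).** Let $\delta$ be a combination of $\delta_0$ and $\delta_L$, and suppose that $(\phi,h)$ and $(\phi+\delta,h)$ both lie in $\mathcal U_r$. We show that they have the same image. By density we may assume that $(\phi,h)$ is a test datum.

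The function $v_0\in L^2(I)$ associated with $\phi+\delta$ solves $v_0'=\phi-2\kappa v_0-v_0^2$ in $I$. So it lies in $W^{1,1}(I)$, and hence in $C^\infty(\bar I)$. Since $p$ is absent, the Gardner datum is regular. By Proposition 8, $\Phi(\phi+\delta,h)$ is a smooth solution with data $(\phi,h)$. By Lemma 5 it equals $\Phi(\phi,h)$.

Composing $\Phi$ with a bounded linear right inverse of the restriction $\widetilde H^{-1}(I)\to H^{-1}(I)$ gives the last assertion. ∎

**Remark 10.** Part (d) fails if some $k_i=2$. Suppose that $\Phi(c_0\delta_0+c_L\delta_L,0)=0$. Then $v_x=-2\kappa v-v^2$, so $v\in C([0,T];C^2(\bar I))$. Lemma 9 gives $v_0(0+)=c_0$ and $p_L=v_0(L-)+c_L$. The $i$-th boundary condition in (9), at $t=0$, then forces $\alpha_ic_0=\beta_ic_L$.

Choose small $c_0,c_L$ violating this equality, and approximate $c_0\delta_0+c_L\delta_L$ in $\widetilde H^{-1}(I)$ by test functions. These tend to $0$ in $H^{-1}(I)$, but their solutions do not tend to $0$.

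**Corollary 11.** Let $-1<\gamma<1$. With the conditions $u(0,t)=u(L,t)=0$ and $u_x(L,t)=\gamma u_x(0,t)$, problem (1) is globally well-posed for real $\phi\in H^{-1}(I)$.

*Proof.* The conditions are admissible and Theorem 1(d) applies. Smooth real solutions satisfy

$$\tfrac d{dt}\|u\|_{L^2}^2=(\gamma^2-1)u_x(0,t)^2\le0.$$

Hence $T\|u(T)\|_{L^2}^2\le\|u\|^2_{L^2_{t,x}}\le C_r$. By approximation and weak lower semicontinuity, this holds for all real data in the ball. Likewise $\|u(t)\|_{L^2}\le\|\phi\|_{L^2}$ for real $\phi\in L^2$. So from time $T$ on, the local flow can be iterated with a fixed time step. On any finite time interval the resulting flow is a finite composition of analytic maps. ∎

## 5. Proof of Theorem 2

After rescaling $\chi$, the assertion for (5) is that $q_n(t_n)\to\phi-\chi^2$.

For a suitable $\kappa$, Lemma 9 gives a real regular datum $(v_0,p,h)$ with $M(v_0)=\phi-\chi^2$. Put $o_n=\sqrt2\,\chi\cos nx$. The data $(v_0+o_n,p,h)$ are real, regular and bounded. By Propositions 7 and 8 they have smooth solutions $w_n$ on a common interval $[0,T]$. The functions $q_n=M(w_n)$ solve (5) with boundary data $h$ and initial data

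$$\phi_n=M(v_0+o_n)=\phi+o_n'+2(\kappa+v_0)o_n+\chi^2\cos2nx.$$

Thus $\|\phi_n-\phi\|_{H^s(\mathbb R)}=O(n^{s+1})\to0$ for $s<-1$.

Let $z_n=\mathcal L(o_n,0,0)$. This sequence is bounded in $L^2_tH^1_x$, and $\partial_tz_n$ is bounded in $L^2_tH^{-2}_x$. It tends weakly to zero because $o_n\rightharpoonup0$ in $L^2$. By the Aubin–Lions lemma,

$$\varepsilon_n:=\|z_n\|_{L^2_{t,x}}+n^{-1}\to0.$$

For large $n$ we can therefore choose $t_n\in(0,\varepsilon_n)$ with $\|z_n(t_n)\|_{L^2}^2\le\varepsilon_n$. By (10),

$$\|w_n(t_n)-v_0\|_{L^2}\le\|\mathcal L(v_0,0,g^0)(t_n)-v_0\|_{L^2}+\varepsilon_n^{1/2}+Ct_n^{1/6}\to0.$$

Since $M:L^2(I)\to H^{-1}(I)$ is continuous, $q_n(t_n)\to M(v_0)=\phi-\chi^2$. ∎

## 6. Proof of Theorem 3

Suppose that such $T$ and $C$ exist. We may assume $T\le1$. We use the notation of Step 2 of Proposition 4, with $\ell=k$. Formula (4) does not require admissibility.

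**A singular limit matrix.** Choose $\zeta$ with $|\zeta|\le1$ and $P=\overline Q\zeta$. Put $b_n=(2\pi n-\arg\zeta)/L$, with $\arg0=0$. For large $n$ choose $a_n\in[n^{-1},\log n]$ with $e^{-a_nL}\to|\zeta|$. Let

$$\lambda=\lambda_n=-(a_n+\mathrm ib_n)^3=\sigma+\mathrm i\tau.$$

Then $\sigma=3a_nb_n^2-a_n^3\to\infty$ and $\mu_2=a_n+\mathrm ib_n$. Consequently $E_2\to\zeta$ and $E_0,E_1\to0$. So $A(\lambda_n)$ converges to a matrix $A_\infty$, and $\det A_\infty=0$ by (4). We obtain a contradiction by showing that $A_\infty$ is onto.

**Test data.** Fix $\eta\in\mathbb C^3$ and $\theta\in C_c^\infty(0,1)$ with $\int\theta=1$. Set

$$h_i(t)=\sigma\theta(\sigma t)e^{\lambda t}(-z)^{k_i}\eta_i.$$

For large $n$ this is supported in $(0,T)$. Constants below are independent of $n$.

For $|a|\le\frac13$, splitting the integral at $|\xi|=|\lambda|/2$ and $|\xi|=2|\lambda|$ gives

$$\int_{\mathbb R}\frac{|\xi|^{2a}\,d\xi}{(\sigma+|\xi\pm\tau|)^2}\lesssim\sigma^{-1}|\lambda|^{2a}.$$

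The Fourier transforms of $\theta(\sigma t)e^{\lambda t}$ and $\mathbf 1_{(0,T)}e^{-\lambda t}$ are $O((\sigma+|\xi-\tau|)^{-1})$ and $O((\sigma+|\xi+\tau|)^{-1})$, respectively. Therefore

$$\|(0,h)\|_{D^0}\lesssim\sigma^{1/2}|z|,\qquad|e^{-\lambda t}|_a\lesssim\sigma^{-1/2}|z|^{3a}.\tag{16}$$

Let $u_1,u_2$ be the assumed solutions with boundary data $\varepsilon\operatorname{Re}h$ and $\varepsilon\operatorname{Im}h$. Put $U=\varepsilon^{-1}(u_1+\mathrm iu_2)$. Then

$$U_t+U_x+U_{xxx}=F,\qquad U(0)=0,\qquad B_iU=h_i,\qquad\|U\|_{Y_T^0}\lesssim\sigma^{1/2}|z|,$$

where $\|F\|_{L^1_{t,x}}\lesssim\varepsilon\sigma|z|^2$. For each $n$, take $\varepsilon$ so small that the assumption applies and $\|F\|_{L^1_{t,x}}\le1$.

**Laplace transform.** Let $V=\int_0^Te^{-\lambda t}U\,dt$. By (16) and duality,

$$\|V^{(j)}\|_{L^\infty(I)}\lesssim|z|^j\quad(j=0,1,2),\qquad B_iV=(-z)^{k_i}\eta_i.$$

Moreover $\lambda V+V'''=H$, where

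$$H=-V'-e^{-\lambda T}U(T)+\int_0^Te^{-\lambda t}F\,dt,\qquad\|H\|_{L^1(I)}\lesssim|z|.$$

A particular solution of this equation is

$$V_1(x)=\frac1{3\mu_0^2}\int_0^xe^{\mu_0(x-y)}H(y)\,dy-\sum_{\nu=1}^2\frac1{3\mu_\nu^2}\int_x^Le^{\mu_\nu(x-y)}H(y)\,dy.$$

All the exponentials here have modulus at most $1$, and $\sum\mu_\nu^{-2}=\sum\mu_\nu^{-1}=0$. So $\|V_1^{(j)}\|_{L^\infty}\lesssim|z|^{j-1}$ for $j\le2$.

Write $V-V_1=\sum c_\nu y_\nu$. The bounds above give $|\sum_\nu\omega^{\nu j}c_\nu y_\nu(x)|\lesssim1$ for $j=0,1,2$ and $x\in\bar I$. Inverting this Vandermonde system at $x=0$ and at $x=L$ shows that $|c|\lesssim1$.

Both $B_i^kV_1$ and the lower-order part $(B_i-B_i^k)V$ are $O(|z|^{k_i-1})$. Dividing the $i$-th boundary condition by $(-z)^{k_i}$, we obtain

$$\eta=A(\lambda_n)c+O(|z|^{-1}).$$

Along a subsequence $c$ converges, so $\eta$ lies in the range of $A_\infty$. Since $\eta$ was arbitrary, this contradicts $\det A_\infty=0$. ∎
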